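\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pq}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cnt}{\mathrm{count}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\low}{\mathrm{low}}

\title{Tight Error Bounds for Differentially Private\\ Substring and Document Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ documents of length at most $\ell$, we want to publish, for all patterns at once, how often the pattern occurs (\emph{substring counting}) or how many documents contain it (\emph{document counting}). Over a constant alphabet, Bernardini, Bille, G{\o}rtz and Steiner solved both problems under $\epsilon$-differential privacy with additive error $O(\epsilon^{-1}\ell\log\ell\,\log^2(n\ell))$, and proved a lower bound of $\Omega(\epsilon^{-1}\ell)$.

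We close this gap by improving both bounds. For a constant alphabet, $\epsilon\le1$ and $\epsilon n\ge\ell^2$, the optimal error for both problems is
\[
\Theta\Big(\epsilon^{-1}\ell\sqrt{\min\{\ell,\log(\epsilon n)\}}\Big).
\]
For substring counting, the same bound is optimal under $(\epsilon,\delta)$-differential privacy with $\delta\le1/n$. For arbitrary alphabets we reduce the error to $\epsilon^{-1}\ell(\sqrt{\log(n\ell)}+\log|\Sigma|)$, up to doubly logarithmic factors.

The data structure is built in polynomial time, uses $O(n\ell^2)$ space, and answers a query in time linear in its length. Our main tool is a purely private mechanism for sums of vectors from a small dictionary. It adds noise of Gaussian magnitude and pays no union bound over the coordinates.
\end{abstract}

\section{Introduction}

Differential privacy~\cite{DMNS} requires the output distribution of an algorithm to change little when one person's data is replaced. This forces some error. For a family of counting queries, the basic question is how small the largest error over the family can be.

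We consider this question when every person contributes a string, such as a text, a genome or a sequence of visited places, and there is one query for every pattern. The answers are stored in a data structure that is built privately once, and may then be queried without limit. Bernardini, Bille, G{\o}rtz and Steiner~\cite{BBGS} began the theoretical study of this problem. For $n$ documents of length at most $\ell$, they showed that the best error is $\ell/\epsilon$ up to polylogarithmic factors. Over a constant alphabet, their upper and lower bounds differ by a factor of $\log\ell\,\log^2(n\ell)$. Guo, Holland and Wu~\cite{GHW} later obtained near-linear running time for the associated mining problem, with a somewhat larger error. To our knowledge, neither bound on the error has been improved. In particular, it was not known whether the error has to keep growing with $n$.

There is an obstacle on each side. A document affects up to $\Theta(\ell^2)$ counts. Laplace noise must be scaled to the total change, and loses a further logarithm when we take the maximum over all patterns. On the other side, the known lower bounds use only about $\epsilon^{-1}\ell\log|\Sigma|$ documents, and gain nothing from a larger database.

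We overcome both obstacles, and the bounds meet at $\epsilon^{-1}\ell\sqrt{\log n}$. The upper bound exploits that overlapping substrings of a document are determined by few bits. The lower bound exploits that a large database supports many independent ways to extend a pattern to the left and to the right.

\subsection{Setup and Results}

Let $\Sigma$ be an alphabet of size $\sigma\ge2$, and let $\ell\ge2$. A database $\D=S_1,\dots,S_n$ consists of $n$ documents from $\Sigma^{[1,\ell]}$, the set of nonempty strings of length at most $\ell$. Two databases are \emph{neighboring} if one arises from the other by replacing one document. An algorithm $A$ is \emph{$(\epsilon,\delta)$-differentially private} if
\[
\Pr[A(\D)\in Y]\le e^{\epsilon}\Pr[A(\D')\in Y]+\delta
\]
for all neighboring $\D,\D'$ and all events $Y$. When $\delta=0$ we say that $A$ is \emph{$\epsilon$-differentially private}, or purely private.

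\paragraph{Document and Substring Counting.}
We use the notation of~\cite{BBGS}. The number of occurrences of $P$ in $S$ is $\cnt(P,S)$. For an integer $1\le\Delta\le\ell$, let
\[
\cnt_\Delta(P,\D)=\sum_{S\in\D}\cnt_\Delta(P,S),\qquad \cnt_\Delta(P,S)=\min\{\Delta,\cnt(P,S)\}.
\]
Document counting is the case $\Delta=1$. Substring counting is the case $\Delta=\ell$, for which we write $\cnt(P,\D)$. A data structure has \emph{additive error} $\alpha$ if its answer is within $\alpha$ of $\cnt_\Delta(P,\D)$ for every $P\in\Sigma^{[1,\ell]}$. Running times count arithmetic operations on real numbers, with exact sampling from the uniform, normal and Laplace distributions.

\subsubsection{Main results}

The main theorem of~\cite{BBGS} gives error $O(\epsilon^{-1}\ell\log\ell\,(\log^2(n\ell/\beta)+\log\sigma))$ with probability $1-\beta$. Our bound is at most this for all values of the parameters.

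\begin{restatable}{theorem}{thmMain}\label{thm:main}
Let $1\le\Delta\le\ell$, $\epsilon>0$ and $0<\beta<1$. Put
\[
M=\min\{\lceil\epsilon n\rceil,\,n\ell,\,\sigma^\ell\},\qquad L=\log(4M\ell/\beta),\qquad \lambda=\min\{\log(\sigma/\beta),\,L\}.
\]
There is an $\epsilon$-differentially private algorithm that, with probability at least $1-\beta$, outputs a data structure for $\cnt_\Delta$ with additive error
\[
O\Big(\epsilon^{-1}\ell\,\big(\sqrt L\,\log(2\lambda)+\lambda\log^3L+\log\sigma\big)\Big),
\]
size $O(n\ell^2)$ and query time $O(|P|)$. The expected construction time is polynomial in $n$, $\ell$, $\sigma$, $1/\beta$, $\epsilon$ and $1/\epsilon$.
\end{restatable}

For constant $\sigma$ and $\beta$ the error is $O(\epsilon^{-1}\ell\sqrt{\log(n\ell)})$. As in~\cite{BBGS}, the data structure is a trie, and thresholding it solves approximate frequent substring mining with the same error. The improvement is in the error only: our construction time is a polynomial of much higher degree than those of~\cite{BBGS,GHW}.

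\subsubsection{Lower Bounds}

The previous lower bounds are $\Omega(\min\{n,\epsilon^{-1}\ell\log\sigma\})$ for pure privacy and $\Omega(\ell)$ for substring counting with $\delta>0$~\cite{BBGS}. We show that the square root in Theorem~\ref{thm:main} is necessary.

\begin{restatable}{theorem}{thmLower}\label{thm:lower}
Let $\ell$ be at least a sufficiently large constant, $\sigma\ge2$, $0<\epsilon\le1$ and $\epsilon n\ge\ell^2$. Suppose that an algorithm outputs, for every database of $n$ documents and with probability at least $2/3$, a data structure for $\cnt_\Delta$ with additive error $\alpha$. Suppose also that either
\begin{enumerate}
\item[(i)] it is $\epsilon$-differentially private, and $1\le\Delta\le\ell$; or
\item[(ii)] it is $(\epsilon,\delta)$-differentially private with $\delta\le1/n$, and $\Delta=\ell$.
\end{enumerate}
Then $\alpha=\Omega\big(\epsilon^{-1}\ell\sqrt{\min\{\ell,\log(\epsilon n)\}}\big)$.
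\end{restatable}

Under these hypotheses, $L=O(\min\{\ell,\log(\epsilon n)\})$ for constant $\sigma$ and $\beta$. The two theorems therefore match.

\begin{corollary}
For an alphabet of constant size, the optimal error in both settings of Theorem~\ref{thm:lower} is $\Theta\big(\epsilon^{-1}\ell\sqrt{\min\{\ell,\log(\epsilon n)\}}\big)$.
\end{corollary}

For growing alphabets a small gap remains. If in addition $\ell\log\sigma\le\epsilon n\le2^\ell$, then Theorem~\ref{thm:lower} and the lower bound of~\cite{BBGS} show that Theorem~\ref{thm:main}, with constant $\beta$, is optimal up to a factor of $O((\log\log(\epsilon n))^3)$. We do not address document counting with $\delta>0$, where the error is about $\sqrt\ell$~\cite{BBGS}.

\subsubsection{Counting with a Dictionary}

Our algorithm repeatedly uses the following mechanism, which is not specific to strings.

\begin{restatable}{theorem}{thmDict}\label{thm:dict}
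Let $\U\subseteq\Z^d$ be a finite public set with $\|u\|_\infty\le h$ and $\|u\|_1\le m$ for all $u\in\U$, where $1\le h\le m$. Let $v$ map each possible record to a sum of at most $k$ vectors from $\U$. Let $\epsilon>0$, $0<\beta<1$ and $E\ge4+\ln((|\U|+d)/\beta)$. There is an $\epsilon$-differentially private algorithm that, with probability at least $1-\beta$, estimates all coordinates of $\sum_{S\in\D}v(S)$ with error
\[
O\Big(\epsilon^{-1}k\,\big(\sqrt{hmE}+hE\log E\big)\Big).
\]
Its expected running time is polynomial in $n,k,d,m,|\U|,E,\epsilon$ and $1/\epsilon$.
\end{restatable}

We call $\U$ a \emph{dictionary}. For $h=k=1$ and $E\approx\log d$, the Laplace mechanism has error $mE/\epsilon$. The Gaussian mechanism with $\delta=e^{-E}$ has error $\sqrt m\,E/\epsilon$. Theorem~\ref{thm:dict} is purely private and has leading term $\sqrt{mE}/\epsilon$.

\subsection{Technical Overview}

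Assume here that $\sigma$, $\beta$ and $\epsilon$ are constant, so that $L$ is about $\log(n\ell)$.

{\bf The previous approach.}
The algorithm of~\cite{BBGS} privately finds a polynomial number of candidate patterns and arranges them in a trie. It then runs the binary tree mechanism on every heavy path. Each of the $\ell$ suffixes of a document meets $O(L)$ heavy paths. The binary trees cost a factor $\log\ell$, and the maximum of the Laplace variables costs another factor $L$.

{\bf Idea for improvement.}
Consider patterns of length about $L$, and $L$ consecutive starting positions in a document. They contribute to about $L^2$ counts, but this contribution is determined by $O(L)$ letters. It therefore lies in a dictionary with $m=O(L^2)$ and $E=O(L)$. A document is a sum of $\ell/L$ such contributions, and Theorem~\ref{thm:dict} gives error $(\ell/L)\cdot L^{3/2}=\ell\sqrt L$. The rest of the algorithm makes all other patterns cheaper than these.

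{\bf Our algorithm.}
We represent an occurrence by its start and end. The occurrences that contribute to $\cnt_\Delta$ form a region between two staircases. We tile this region with $O(\ell/w)$ squares of side $w$, for $w=L,2L,4L,\dots$. A square is described by $O(L)$ bits, however large it is. After a heavy path and binary tree transformation, squares of side $tL$ cost about $\ell\sqrt{L/t}$, and these costs are summable. This argument needs occurrences of the same pattern to be far apart, so it fails for highly periodic patterns. We treat those separately, using that long periodic stretches can end at only a few positions.

{\bf The lower bound.}
A hard document consists of blocks with $m\approx\log n$ random bits on each side of a marker. A bit on the left side affects $m$ patterns, one for each extension to the right. A suitable signed sum of the estimates has signal $m$ and noise about $\sqrt m$ times the error. Unless the error is large, we can thus recover $\Omega(\ell)$ bits of a document that appears only $O(\ell)$ times, contradicting group privacy.

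\subsection{Related Work}

{\bf Private counting on strings.}
We take from~\cite{BBGS} the construction of candidates by doubling, the combination of heavy paths~\cite{ST} with the binary tree mechanism~\cite{DNPR,CSS}, and the final pruning. For mining, Guo, Holland and Wu~\cite{GHW} obtain error $O(\epsilon^{-1}\ell\log^2\ell'\,\log^2(n\ell'/\beta))$ in $O(n\ell'+\sigma)$ time, where $\ell'=\Theta(\ell\log\sigma)$. Earlier practical work is surveyed in~\cite{BBGS}. Handling periodic substrings separately is a standard device in string algorithms; see, e.g.,~\cite{KK}.

{\bf Noise for maximum error.}
Theorem~\ref{thm:dict} builds on three known ideas. The first is the $K$-norm mechanism of Hardt and Talwar~\cite{HT}. The second is the bounded noise of Dagan and Kur~\cite{DK}, which avoids the union bound under approximate privacy; see also~\cite{SU,GKM}. The third is to enforce pure privacy by taking a Lipschitz envelope of a density, as in Borgs et al.~\cite{BCSZ} and Fitzsimons~\cite{Fitz}. We take the envelope of a log-concave noise density, so that Pr\'ekopa's theorem bounds its mass and it can be sampled efficiently. The general query release algorithms of Fitzsimons~\cite{Fitz} and Zou~\cite{Zou} have error proportional to $\sqrt n$, so they do not give Theorem~\ref{thm:main}.

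{\bf Lower bounds.}
Theorem~\ref{thm:lower} is a reconstruction argument in the tradition of Dinur and Nissim~\cite{DN}. Decoding along a tree was combined with group privacy by Ghazi et al.~\cite{GKKMW}. Related tree arguments give the tight bounds for continual counting of Harrison and Leeman~\cite{HL} and of Bairaktari, Dahl and Larsen~\cite{BDL}. Our instance uses a product of two trees, one of which serves to average out the noise.

\subsection{Outline}

Section~\ref{sec:prelim} collects the tools we use. Section~\ref{sec:pure} proves Theorem~\ref{thm:main} from Theorem~\ref{thm:dict}, and Section~\ref{sec:dict} proves Theorem~\ref{thm:dict}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the logarithm to base two. Positions start at $0$, and $S[i,e)$ denotes $S[i]\cdots S[e-1]$.

\subsection{String Preliminaries}

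An integer $1\le p\le|P|$ is a \emph{period} of $P$ if $P[i]=P[i+p]$ whenever both sides are defined. The smallest period is $\per(P)$. Distinct occurrences of $P$ in a string start at least $\per(P)$ positions apart.

\begin{lemma}[Fine and Wilf~\cite{FW}]\label{lem:fw}
If $X$ has period $p$, $Y$ has period $p'$, and they have a common substring of length at least $p+p'$, then both have period $\gcd(p,p')$.
\end{lemma}

The usual statement gives this period for the common substring. It extends to $X$ and $Y$ because that substring contains a full period of each.

A string $U$ is \emph{primitive} if it is not a power of a shorter string. In that case $U$ occurs in $U^\infty=UUU\cdots$ only at multiples of $|U|$, and every substring of $U^\infty$ of length at least $2|U|$ has smallest period $|U|$. We write $U^{(j)}$ for the prefix of $U^\infty$ of length $j$.

\begin{lemma}[Heavy paths~\cite{ST}]\label{lem:heavy}
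The nodes of a rooted tree of size $N$ can be partitioned, in linear time, into downward paths such that every downward path in the tree meets at most $\log N+1$ of them.
\end{lemma}

\subsection{Privacy Preliminaries}

We use three standard facts; see~\cite{DR}. First, the privacy parameters of adaptively composed purely private algorithms add up. Second, the Laplace mechanism estimates $d$ counts of $L_1$-sensitivity $s$ with error $\epsilon^{-1}s\ln(d/\beta)$, with probability $1-\beta$. Third, if $\D$ and $\D'$ differ in $g$ documents and $A$ is $(\epsilon,\delta)$-differentially private, then
\begin{equation}\label{eq:group}
\Pr[A(\D)\in Y]\le e^{g\epsilon}\big(\Pr[A(\D')\in Y]+g\delta\big).
\end{equation}

We also need the linear map behind the binary tree mechanism~\cite{DNPR,CSS}. Let $\low(j)$ be the largest power of two dividing $j$. For a sequence $x_1,\dots,x_t$, put $x_0=0$ and $(Fx)_j=x_j-x_{j-\low(j)}$.

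\begin{lemma}\label{lem:binary}
Every $x_j$ is a sum of at most $\log t+1$ entries of $Fx$. If all $x_j$ lie in $[0,h]$, then $\|Fx\|_\infty\le h$. If $x$ is the indicator of an interval, then $\|Fx\|_1\le2(\log t+1)$.
\end{lemma}
\begin{proof}
For the first claim, remove the binary digits of $j$ one at a time and telescope. The second is immediate. For the indicator of $\{a,\dots,b\}$, the entry $(Fx)_j$ is nonzero only if $(j-\low(j),j]$ contains $a$ or $b+1$. These intervals are disjoint for each fixed value of $\low(j)$.
\end{proof}

\subsection{Log-Concavity Preliminaries}

\begin{lemma}[Pr\'ekopa~\cite{Prekopa}]\label{lem:prekopa}
If $f\colon\R\times\R^d\to[0,\infty)$ is log-concave, then so is $t\mapsto\int f(t,z)\,dz$.
\end{lemma}

The next lemma is the special case for cubes of Theorem~2.1 in~\cite{MV}.

\begin{lemma}[Mangoubi and Vishnoi~\cite{MV}]\label{lem:sample}
Let $f$ be a convex function on $[-R,R]^d$ that is $\Lambda$-Lipschitz in the Euclidean norm, and let $0<\gamma<1$. One can sample from a distribution whose density is everywhere within a factor $e^{\gamma}$ of the density proportional to $e^{-f}$. The expected number of arithmetic operations and evaluations of $f$ is polynomial in $d$, $\Lambda R$ and $\log(1/\gamma)$.
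\end{lemma}

\section{Counting with Pure Differential Privacy}\label{sec:pure}

\thmMain*

We round $L$ up to a power of two, which changes the bound by a constant factor. Then $L\ge4$, and $\log\ell$, $\log M$ and $\log(1/\beta)$ are at most $L$. Put
\[
p_0=L^8,\qquad G=L^{22},\qquad E_q=\min\{q\lambda,L\}+\log L.
\]
A pattern $P$ is \emph{repetitive} if $\per(P)\le|P|/4$ and $\per(P)<p_0$. Otherwise it is \emph{plain}. A \emph{strip} of width $b$ is a set of starting positions of the form $\{jb,\dots,(j+1)b-1\}$.

\paragraph{Algorithm Overview.}
Each of the first five steps has privacy budget $\epsilon/5$.

\textit{Step 1.} Compute a small set $\C$ that contains all frequent patterns.

\textit{Step 2.} Estimate the counts of the plain patterns in $\C$ of length less than $L$.

\textit{Step 3.} Estimate the counts of the remaining plain patterns in $\C$.

\textit{Step 4.} Estimate the counts of repetitive patterns whose lengths lie on a sparse grid.

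\textit{Step 5.} Estimate the corrections for the lengths between grid points.

\textit{Step 6.} Store the estimates in a trie and prune it.

\paragraph{Releases and costs.}
The algorithm makes $O(L)$ private releases. Each may fail with probability $\beta_0=\beta/\Theta(L)$, so $\ln(1/\beta_0)=O(\lambda+\log L)$. A release has \emph{cost} $c$ if, given budget $\epsilon'$, its error is at most $c/\epsilon'$ unless it fails. All our costs depend only on public parameters. Suppose that releases of costs $c_1,c_2,\dots$ share a budget $\epsilon'$. We divide it in one of two ways.
\begin{enumerate}
\item[(A)] With shares proportional to $c_j$, each error is at most $(\sum_jc_j)/\epsilon'$.
\item[(B)] With shares proportional to $\sqrt{c_j}$, the sum of the errors is at most $(\sum_j\sqrt{c_j})^2/\epsilon'$.
\end{enumerate}

To specify a dictionary, we explain how each required vector can be described with few bits, given the parameters and the earlier private outputs. The algorithm decodes all such descriptions and discards the vectors that violate the stated norm bounds. The dictionary thus depends on $\D$ only through earlier private outputs. We always have $E=O(L)$. Hence dictionaries have polynomial size, and Theorem~\ref{thm:dict} gives cost
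\begin{equation}\label{eq:cost}
O\big(k\,(\sqrt{hmE}+hE\log L)\big).
\end{equation}

\subsection{Step 1: Computing a Candidate Set}

\begin{lemma}\label{lem:cand}
There is an $(\epsilon/5)$-differentially private algorithm that computes a set $\C\subseteq\Sigma^{[1,\ell]}$ of size $2^{O(L)}$. The set is closed under taking nonempty substrings and uses at most $2^\lambda$ different letters. If no release fails, then $\cnt(P,\D)<3\tau$ for all $P\notin\C$, where
\[
\tau=O\big(\epsilon^{-1}\ell\,(\log\sigma+\lambda\log^2L)\big).
\]
\end{lemma}

\begin{proof}
For each power of two $q\le\ell$ we compute a set $\Pq_q\subseteq\Sigma^q$, using one release of cost $c_q$. We divide the budget by rule (A), so that all errors are at most $\tau=5\epsilon^{-1}\sum_qc_q$.

For $q=1$ we \emph{test} all letters. For $q\ge2$ we form all concatenations of two strings in $\Pq_{q/2}$. Those with a period at most $q/4$ enter $\Pq_q$ without a test, and we test the others. Testing means estimating $\cnt(P,\D)$, and $P$ \emph{passes} if the estimate is at least $2\tau$. We add the strings that pass to $\Pq_q$, keeping only the first $M$ if there are more.

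Finally, consider the strings $P$ of length at most $\ell$ whose prefix and suffix of length $q=2^{\lfloor\log|P|\rfloor}$ belong to $\Pq_q$. The set $\C$ consists of all their nonempty substrings.

{\bf Size.}
By Lemma~\ref{lem:fw}, two untested strings with the same first half are equal. Hence $|\Pq_q|\le M+|\Pq_{q/2}|$, which gives $|\Pq_q|\le M(1+\log q)$ and $|\C|=2^{O(L)}$. All letters come from $\Pq_1$, and $|\Pq_1|\le\min\{\sigma,M\}\le2^\lambda$.

{\bf Cost.}
For $q=1$ the Laplace mechanism gives $c_1=2\ell\ln(\sigma/\beta_0)$. In particular $\tau\ge\ell/\epsilon$.

For $q\ge2$, split a document into $O(\ell/q)$ strips of width $q$. For each strip, take the vector that counts the occurrences of tested strings starting in it. Its entries sum to at most $q$. They are at most $4$, since tested strings have smallest period above $q/4$. The vector is determined by the substring $W$ that extends from the first of these occurrences to the end of the last. We can describe $W$ letter by letter with $O(q\lambda)$ bits. We can also describe it by two tested strings and their offset, with $O(L)$ bits. The number of coordinates is likewise $2^{O(E_q)}$. So~\eqref{eq:cost} applies with $E=O(E_q)$ and gives
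\[
c_q=O\big((\ell/q)(\sqrt{qE_q}+E_q\log L)\big).
\]
For $q\le L$ this is $O(\ell(\lambda+q^{-1}\log L)\log L)$. For $q>L$ it is $O(\ell\sqrt{L/q}\,\log L)$. Summing over the powers of two gives the bound on $\tau$.

{\bf Accuracy.}
Suppose that no release fails. A string that passes has count at least $\tau\ge\ell/\epsilon$, and the counts of all strings of length $q$ sum to at most $n\ell$. So at most $M$ strings pass, and none is discarded. A substring of $P$ has at least the count of $P$. By induction, $\Pq_q$ contains every string of length $q$ with count at least $3\tau$. Hence $\C$ contains every pattern with count at least $3\tau$.
\end{proof}

From now on $\C$ is public.

\subsection{Steps 2 and 3: Plain Patterns}

\subsubsection{Properties of the counted occurrences}

Fix a document $S$. A \emph{cell} is a pair $(i,e)$ with $0\le i<e\le|S|$. Its \emph{label} is $S[i,e)$ and its \emph{length} is $e-i$. The cell is \emph{counted} if its label belongs to $\C$ and has fewer than $\Delta$ occurrences starting before position $i$. For $P\in\C$, exactly $\cnt_\Delta(P,S)$ counted cells have label $P$.

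Order $\Z^2$ by setting $(i,e)\preceq(i',e')$ if $i'\le i$ and $e\le e'$. A set is \emph{convex} if, whenever it contains $c$ and $c''$, it contains every $c'$ with $c\preceq c'\preceq c''$. Boxes and sets defined by a range of lengths are convex, as are intersections of convex sets.

\begin{lemma}\label{lem:convex}
The set of counted cells is convex. A $w\times w'$ box has at most $4^{w+w'}$ convex subsets.
\end{lemma}
\begin{proof}
Let $c\preceq c'\preceq c''$, with $c$ and $c''$ counted. The label of $c'$ is a substring of the label of $c''$, so it belongs to $\C$. If it had $\Delta$ earlier occurrences, then so would the label of $c$. Thus $c'$ is counted.

A convex subset of a box is the intersection of its upward and downward closures in the box. Each closure is determined by a monotone lattice path with $w+w'$ steps.
\end{proof}

For a set $X$ of counted cells, let $x(X)$ be the vector indexed by the plain patterns $P\in\C$ that records how many cells of $X$ have label $P$.

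\begin{lemma}\label{lem:piece}
Let $X$ be a set of counted cells of length at least $w$, whose starts lie among $\min\{w,p_0\}$ consecutive positions.
\begin{enumerate}
\item[(a)] We have $\|x(X)\|_\infty\le4$.
\item[(b)] Suppose that $w\le L$, that $X$ is convex, and that its ends lie among $3w$ consecutive positions. Then $x(X)$ can be described with $O(L)$ bits. If all its cells have length less than $2w$, then $O(w\lambda)$ bits also suffice.
\end{enumerate}
\end{lemma}
\begin{proof}
A plain pattern of length at least $w$ has smallest period at least $\min\{w,p_0\}/4$, which gives (a).

For (b), let $W$ be the substring from the smallest start to the largest end in $X$. The vector $x(X)$ is determined by $W$ and the position of the cells relative to $W$. The latter takes $O(w)$ bits by Lemma~\ref{lem:convex}. A cell with smallest start overlaps a cell with largest end. So $W$ is determined by two strings of $\C$ and an offset, which take $O(L)$ bits. If all lengths are below $2w$, then $|W|<3w$, and we can instead list the letters of $W$.
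\end{proof}

\subsubsection{Step 2}

\begin{lemma}\label{lem:short}
With budget $\epsilon/5$, the counts of all plain patterns in $\C$ of length less than $L$ can be estimated with error $O(\epsilon^{-1}\ell(\sqrt L\log(2\lambda)+\lambda\log^2L))$.
\end{lemma}
\begin{proof}
For each power of two $q<L$ with $q\le\ell$, we make one release for the lengths in $[q,2q)$. Split the counted cells of these lengths among the $O(\ell/q)$ strips of width $q$. Each part is convex, has at most $q^2$ cells, and satisfies the hypotheses of Lemma~\ref{lem:piece} with $w=q$. There are $2^{O(E_q)}$ coordinates. So~\eqref{eq:cost} applies with $h=4$, $m=O(q^2)$ and $E=O(E_q)$, and the cost is
\[
O\big(\ell\sqrt{E_q}+\ell(\lambda+q^{-1}\log L)\log L\big).
\]
The terms $\sqrt{\min\{q\lambda,L\}}$ with $q\le L/\lambda$ form a geometric series of sum $O(\sqrt L)$. There are $O(\log(2\lambda))$ further terms, each at most $\sqrt L$. All other contributions sum to $O(\ell\lambda\log^2L)$. Rule (A) completes the proof.
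\end{proof}

\subsubsection{Step 3}

Assume that $L\le\ell$, since otherwise this step is empty. Let $X^*$ be the convex set of counted cells of length at least $L$. For a power of two $w\ge L$, a \emph{$w$-square} is a set
\[
[aw,(a+1)w)\times[a'w,(a'+1)w)\subseteq\Z^2
\]
with integers $a,a'\ge0$. Its \emph{parent} is the $2w$-square containing it. It is \emph{full} if $w\ge2L$, it is contained in $X^*$, and $a'\ge a+2$. All cells of a full $w$-square have length greater than $w$.

We assign each cell of $X^*$ to the largest full square containing it. If there is none, we assign it to its $L$-square.

\begin{lemma}\label{lem:squares}
For each $w\le\ell$, only $O(\ell/w)$ of the $w$-squares receive cells. No larger square receives any.
\end{lemma}
\begin{proof}
A square of side greater than $\ell$ cannot be full. If a $w$-square receives cells, then its parent meets $X^*$ and is not full. We count such $2w$-squares on each antidiagonal, that is, for each fixed value of $a+a'$. There are $O(\ell/w)$ relevant antidiagonals.

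The squares on an antidiagonal are totally ordered: every point of one precedes every point of the next under $\preceq$. By convexity, all squares that meet $X^*$, except the first and the last, are contained in $X^*$. A square meeting $X^*$ has $a'\ge a$, and only one square on the antidiagonal has $a'\in\{a,a+1\}$. So at most three squares on it meet $X^*$ without being full.
\end{proof}

\begin{lemma}\label{lem:long}
With budget $\epsilon/5$, the counts of all plain patterns in $\C$ of length at least $L$ can be estimated with error $O(\epsilon^{-1}\ell\sqrt L)$.
\end{lemma}
\begin{proof}
Let $X_w(S)$ be the set of cells of $S$ assigned to $w$-squares. For each $w$ we estimate $\sum_{S\in\D}x(X_w(S))$, and we add these estimates. Let $c_w$ be the cost for side $w$.

{\bf Side $L$.}
An $L$-square that receives cells receives its entire intersection with $X^*$, which is convex. By Lemmas~\ref{lem:piece} and~\ref{lem:squares}, we can take $k=O(\ell/L)$, $h=4$, $m=L^2$ and $E=O(L)$. Hence $c_L=O(\ell\sqrt L)$.

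{\bf Side $w=tL$ with $t\ge2$.}
Decompose the trie of $\C$ into heavy paths. Cut each heavy path into \emph{segments} of $t$ nodes, except that the last may be shorter. List the plain patterns of each segment from top to bottom, and apply $F$ to each list. We release the transformed vector. By Lemma~\ref{lem:binary}, undoing the transformation multiplies the error by $O(\log t)$.

Put $b=\min\{w,p_0\}$. Cut each $w$-square that receives cells into rectangles with $b$ starts and $w$ ends. This gives $k=O(\ell/b)$ rectangles per document. The vector of a rectangle $X$ is determined by its longest label, which belongs to $\C$. So $E=O(L)$. By Lemmas~\ref{lem:piece}(a) and~\ref{lem:binary}, the transformed vector has entries of absolute value at most $4$.

The labels of $X$ with a given start form a downward path of $w$ nodes in the trie. By Lemma~\ref{lem:heavy}, this path meets $O(L)$ heavy paths, and hence $w/t+O(L)=O(L)$ segments. In each segment it covers an interval of the list. By Lemma~\ref{lem:binary}, the transformed vector of $X$ has $L_1$-norm $m=O(bL\log t)$. Therefore
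\[
c_w=O\Big(\log t\cdot\frac{\ell}{b}\big(\sqrt{bL^2\log t}+L\log L\big)\Big)=O\Big(\frac{\ell L\log^{3/2}t}{\sqrt b}\Big).
\]

{\bf Summing up.}
For $2L\le w\le p_0$ we have $c_w=O(\ell\sqrt{L/t}\,\log^{3/2}t)$. There are at most $L$ sides $w>p_0$, and for them $c_w=O(\ell L^{-3/2})$, because $\log t\le L$. Thus $\sum_w\sqrt{c_w}=O(\sqrt\ell\,L^{1/4})$, and rule (B) gives the claim.
\end{proof}

\subsection{Steps 4 and 5: Repetitive Patterns}

A \emph{root} is a string $P[0,\per(P))$, where $P\in\C$ is repetitive. Roots are primitive, belong to $\C$, and have length less than $p_0$. Every repetitive pattern in $\C$ equals $U^{(j)}$ for a root $U$ and some $j\ge4|U|$. We write $f(U,j)=\cnt_\Delta(U^{(j)},\D)$.

Fix a document $S$. A \emph{match} of $U$ is a position at which $U^{(4|U|)}$ occurs. Its \emph{extent} is the largest $j$ such that $U^{(j)}$ occurs there. For each root we \emph{select} the $\Delta$ matches of largest extent, breaking ties by position. If there are fewer than $\Delta$ matches, we select all of them. For $j\ge4|U|$,
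\begin{equation}\label{eq:select}
\cnt_\Delta(U^{(j)},S)=\text{the number of selected matches of $U$ with extent at least $j$.}
\end{equation}

The \emph{grid} $J\subseteq\{1,\dots,\ell\}$ contains every length below $2G$. For each power of two $q\ge2G$, it also contains the multiples of $q/G$ in $[q,2q)$. Thus $|J|=L^{O(1)}$. Let $j^-$ be the largest grid point that is at most $j$. Since $2G\ge4p_0$, the inequality $j\ge4|U|$ implies $j^-\ge4|U|$.

\subsubsection{Step 4}

\begin{lemma}\label{lem:coarse}
With budget $\epsilon/5$, the values $f(U,j)$ for all roots $U$ and all $j\in J$ with $j\ge4|U|$ can be estimated with error $O(\epsilon^{-1}\ell(\lambda+\log L)\log^3L)$.
\end{lemma}
\begin{proof}
For each power of two $w<p_0$ with $w\le\ell$, we make one release for the roots with $w\le|U|<2w$. For each such root we apply $F$ to the sequence of its values $f(U,j)$. By~\eqref{eq:select}, a selected match adds the indicator of an initial interval to this sequence. After the transformation it contributes $O(\log L)$ entries $\pm1$.

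Use strips of width $b=\min\{w,\lceil L/\log L\rceil\}$, so that $k=O(\ell/b)$. A position is a match of at most one of these roots. Indeed, the fourth powers of two such roots would share a prefix of length $4w$, so the roots would be equal by Lemma~\ref{lem:fw} and primitivity. Two matches of the same root are at least $w\ge b$ apart. Hence the transformed vector of a strip has $h=1$ and $m=O(b\log L)$.

To describe this vector, take the occurrence of the root at each selected match in the strip. These occurrences overlap pairwise, so their union $W$ is covered by two strings of $\C$, and $|W|<3w$. We describe $W$ with $O(\min\{w\lambda,L\})$ bits. For each of the $b$ positions we add $O(\log L)$ bits. They give whether it is a selected match, the length of its root, and its extent rounded down to the grid. There are $2^{O(E_w)}$ coordinates. So we can take
\[
E=O(\min\{w\lambda,L\}+b\log L),
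\]
which is both $O(L)$ and $O(b(\lambda+\log L))$.

Undoing $F$ costs a factor $O(\log L)$. By~\eqref{eq:cost}, each release therefore has cost $O(\ell(\lambda+\log L)\log^2L)$. There are $O(\log L)$ releases, and we apply rule (A).
\end{proof}

\subsubsection{Step 5}

\begin{lemma}\label{lem:fine}
With budget $\epsilon/5$, the differences $f(U,j^-)-f(U,j)$ for all roots $U$ and all $4|U|\le j\le\ell$ can be estimated with error $O(\epsilon^{-1}\ell)$.
\end{lemma}
\begin{proof}
The difference is zero for $j<2G$. For each power of two $q$ with $2G\le q\le\ell$, we make one release for $j\in[q,2q)$. Put $h=q/G$. For each root $U$ and each grid point $j_0\in[q,2q)$, we apply $F$ to the sequence
\[
\big(f(U,j_0)-f(U,j)\big)_{j_0<j<j_0+h}.
\]
By~\eqref{eq:select}, only selected matches with extent in $[q,2q)$ contribute. Each adds the indicator of an interval to at most one of these sequences.

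Fix a document $S$. Group its selected matches with extent in $[q,2q)$ by their root and their \emph{end}, which is the position plus the extent.

{\bf The number of groups.}
If a group has root $U$ and end $e$, then $S[e-q,e)$ has smallest period $p=|U|$, and $U$ is one of its $p$ substrings of length $p$. So fewer than $p_0$ groups share an end.

Suppose that another group has a root of length $p'$ and an end $e'$ with $e<e'\le e+q/2$. The strings $S[e-q,e)$ and $S[e'-q,e')$ overlap in at least $q/2\ge p+p'$ positions. By Lemma~\ref{lem:fw}, the second has period $\gcd(p,p')$, and hence period $p$. Then $S[e]=S[e-p]$, contradicting the maximality of the extent. So distinct ends are more than $q/2$ apart, and there are $k=O(p_0\ell/q)$ groups.

{\bf The vector of a group.}
Since $U$ is primitive, the extents of the matches of $U$ with a given end form an arithmetic progression with difference $|U|$. The selected ones are the largest terms. So a group is described by $U$ and its smallest and largest extent, and $E=O(L)$.

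The extents in a group are distinct, so its contributions to the sequences lie in $[0,h]$. By Lemma~\ref{lem:binary}, its transformed vector has entries of absolute value at most $h$, and $L_1$-norm $m=O(qL)$.

{\bf Cost.}
Undoing $F$ costs a factor $O(L)$. By~\eqref{eq:cost}, the release has cost
\[
O\Big(L\cdot\frac{p_0\ell}{q}\Big(\frac{qL}{\sqrt G}+\frac{qL\log L}{G}\Big)\Big)=O\Big(\frac{\ell\,p_0L^2}{\sqrt G}\Big)=O(\ell/L).
\]
There are at most $L$ releases, and we apply rule (A).
\end{proof}

\subsection{Step 6: Putting It Together}

Lemmas~\ref{lem:short} and~\ref{lem:long} give estimates for all plain patterns in $\C$. For a repetitive pattern $U^{(j)}$, we subtract the estimate of Lemma~\ref{lem:fine} from the estimate of $f(U,j^-)$ given by Lemma~\ref{lem:coarse}. Let $\alpha$ be the sum of $3\tau$ and the error bounds of these four lemmas. Since $\log^4L=O(\sqrt L)$,
\[
\alpha=O\big(\epsilon^{-1}\ell(\sqrt L\log(2\lambda)+\lambda\log^3L+\log\sigma)\big).
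\]
We store the estimates in the trie of $\C$. We then delete every node other than the root whose estimate is below $2\alpha$, together with its subtree. A query for $P$ returns the estimate at the node of $P$, or $0$ if there is no such node. This takes $O(|P|)$ time.

{\bf Privacy.}
Steps 1 to 5 compose to an $\epsilon$-differentially private algorithm, and Step 6 is post-processing.

{\bf Accuracy.}
With probability at least $1-\beta$, no release fails. Then every stored estimate has error at most $\alpha$. A pattern outside $\C$ has $\cnt_\Delta(P,\D)\le\cnt(P,\D)<\alpha$. A deleted pattern has a prefix with count below $3\alpha$, so its own count is below $3\alpha$. The additive error is therefore at most $3\alpha$.

{\bf Time and space.}
If no release fails, every remaining pattern has positive count. So the trie has $O(n\ell^2)$ nodes. All dictionaries and dimensions have size $2^{O(L)}$, which is polynomial in $n$, $\ell$ and $1/\beta$. The construction time follows from Theorem~\ref{thm:dict}. This proves Theorem~\ref{thm:main}.

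\section{Counting with a Dictionary}\label{sec:dict}

\thmDict*

Let $V$ consist of the vectors $\pm u/h$ for $u\in\U$, together with the standard basis vectors and their negatives. Put $s=m/h\ge1$. Then $|V|\le e^E$, and every $u\in V$ has $\|u\|_\infty\le1$ and $\|u\|_2^2\le s$. Let $K$ be the convex hull of $V$, and let $\|\cdot\|_K$ be the norm with unit ball $K$. We have
\[
\|z\|_\infty\le\|z\|_K\le\|z\|_1.
\]

We start from independent noise that is almost always bounded, and whose log-density typically has small slope in every direction of $V$. We then enlarge the density until the slope is small everywhere, and show that this adds little mass far from the origin.

Put $\kappa=\lceil\log E\rceil\ge2$ and
\[
\varphi(x)=1+x^2+x^4+\dots+x^{2\kappa},\qquad Z=\int_\R e^{-\varphi(x)}\,dx.
\]

\begin{lemma}\label{lem:noise}
Let $X$ have density $e^{-\varphi}/Z$. Then $\Pr[|X|>2]\le1/(2d)$. Moreover, there is an absolute constant $C$ such that $\Ex\,e^{\theta\varphi'(X)}\le e^{C\theta^2}$ whenever $|\theta|\le1/(4\kappa)$.
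\end{lemma}
\begin{proof}
On $[-1/2,1/2]$ we have $\varphi\le4/3$, so $Z\ge1/4$. For $|x|>2$ we have $\varphi(x)\ge4^\kappa+x^2\ge E^2+x^2$. Hence $\Pr[|X|>2]\le e^{-E^2}\le1/(2d)$.

The inequality $2|x|^{2j-1}\le x^{2j-2}+x^{2j}$ gives
\[
|\varphi'(x)|\le\sum_{j=0}^{\kappa}\min\{2j+1,2\kappa\}\,x^{2j}.
\]
For $j\le\kappa$, the coefficient of $x^{2j}$ in $\varphi^2$ is $j+1$. Therefore $|\varphi'|\le2\varphi^2$ and $|\varphi'|\le2\kappa\varphi$. The latter gives $|\theta\varphi'|\le\varphi/2$. Now use $e^y\le1+y+y^2e^{|y|}/2$, and $\Ex\,\varphi'(X)=0$, to obtain
\[
\Ex\,e^{\theta\varphi'(X)}\le1+\frac{2\theta^2}{Z}\int_\R\varphi(x)^4e^{-\varphi(x)/2}\,dx.
\]
The integral is bounded by an absolute constant, because $y^4e^{-y/4}$ is bounded for $y\ge0$ and $\varphi(x)\ge x^2$.
\end{proof}

\begin{lemma}\label{lem:envelope}
There are a number $\eta=O(\sqrt{sE}+E\log E)$ and a convex function $\psi\colon\R^d\to\R$ such that $\psi$ is $\eta$-Lipschitz with respect to $\|\cdot\|_K$ and
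\[
\int_{\|z\|_\infty>3}e^{-\psi(z)}\,dz\le e^{-E}\int_{\|z\|_\infty\le2}e^{-\psi(z)}\,dz.
\]
The function $\psi$ can be evaluated in polynomial time.
\end{lemma}
\begin{proof}
Let $\tilde\varphi$ be a piecewise linear interpolation of $\varphi$ on $[-2,2]$, at rational points, with $\varphi\le\tilde\varphi\le\varphi+1/d$. It is convex. A number of pieces polynomial in $d$ and $E$ suffices, since $\varphi''$ is bounded by a polynomial in $E$ on this interval. Put $Q=[-2,2]^d$, $\Phi(x)=\sum_a\varphi(x_a)$ and $\tilde\Phi(x)=\sum_a\tilde\varphi(x_a)$. For $t\ge0$, define
\[
f_t(z)=\max\big\{e^{-\tilde\Phi(x)}:x\in Q,\ z-x\in tK\big\},\qquad\Gamma(t)=\int f_t(z)\,dz,
\]
where the maximum of the empty set is $0$.

{\bf Growth of $\Gamma$.}
The set of triples $(t,z,x)$ with $t\ge0$, $x\in Q$ and $z-x\in tK$ is convex. Hence $(t,z)\mapsto f_t(z)$ is log-concave, and so is $\Gamma$, by Lemma~\ref{lem:prekopa}. By Lemma~\ref{lem:noise} and a union bound,
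\[
\Gamma(0)=\int_Qe^{-\tilde\Phi}\ge e^{-1}\int_Qe^{-\Phi}\ge\frac{Z^d}{2e}.
\]
Let $t_0=\min\{1/(4\kappa),\sqrt{E/s}\}$. If $x\in Q$ and $z-x\in t_0K$, then the convexity of $\Phi$ gives
\[
\tilde\Phi(x)\ge\Phi(x)\ge\Phi(z)-t_0\max_{u\in V}\langle\nabla\Phi(z),u\rangle.
\]
Bound the maximum of the exponentials by their sum, and apply Lemma~\ref{lem:noise} to each coordinate with $\theta=t_0u_a$. This yields
\[
\Gamma(t_0)\le\sum_{u\in V}\int e^{-\Phi(z)+t_0\langle\nabla\Phi(z),u\rangle}\,dz\le|V|\,Z^de^{Ct_0^2s}\le Z^de^{(C+1)E}.
\]
Thus $\Gamma(t_0)\le e^{AE}\Gamma(0)$, where $A=C+2$. Log-concavity now implies
\begin{equation}\label{eq:growth}
\Gamma(jt_0)\le e^{AEj}\,\Gamma(0)\qquad\text{for all integers }j\ge1.
\end{equation}

{\bf The envelope.}
Put $\eta=(2A+2)E/t_0$, which has the claimed order, and define
\[
\psi(z)=\min_{x\in Q}\big(\tilde\Phi(x)+\eta\|z-x\|_K\big).
\]
This function is convex and $\eta$-Lipschitz with respect to $\|\cdot\|_K$. On $Q$ we have $\psi\le\tilde\Phi$, so $\int_Qe^{-\psi}\ge\Gamma(0)$.

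Let $\|z\|_\infty>3$, and let $x$ attain the minimum. Then $\|z-x\|_K>1\ge t_0$. So $j=\lfloor\|z-x\|_K/t_0\rfloor$ is at least $1$, and $e^{-\psi(z)}\le e^{-\eta t_0j}f_{(j+1)t_0}(z)$. Summing over $j$ and using~\eqref{eq:growth},
\[
\int_{\|z\|_\infty>3}e^{-\psi}\le\Gamma(0)\sum_{j\ge1}e^{-(2A+2)Ej+AE(j+1)}\le\Gamma(0)\sum_{j\ge1}e^{-2Ej}\le e^{-E}\,\Gamma(0).
\]

{\bf Evaluation.}
The value $\psi(z)$ is the optimum of a linear program whose constraint matrix is rational and of polynomial size. Tardos's algorithm~\cite{Tardos} solves a linear program with a number of arithmetic operations polynomial in the size of its constraint matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dict}]
Write $v(\D)=\sum_{S\in\D}v(S)$, and put $\rho=8kh\eta/\epsilon$ and $R=nkh+3\rho$. Let $\pi_\D$ be the density on $[-R,R]^d$ proportional to
\[
y\mapsto\exp\big(-\psi((y-v(\D))/\rho)\big).
\]
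We output a sample from $\pi_\D$, drawn using Lemma~\ref{lem:sample} with $\gamma=\min\{\epsilon,1\}/4$.

{\bf Privacy.}
Neighboring databases satisfy $\|v(\D)-v(\D')\|_K\le2kh$. So the exponents differ by at most $2kh\eta/\rho=\epsilon/4$. After normalization, $\pi_\D\le e^{\epsilon/2}\pi_{\D'}$. The approximate sampling contributes a further factor $e^{2\gamma}\le e^{\epsilon/2}$.

{\bf Accuracy.}
Since $\|v(\D)\|_\infty\le nkh$, the cube $[-R,R]^d$ contains $v(\D)+\rho Q$. By Lemma~\ref{lem:envelope}, the output has $\|y-v(\D)\|_\infty>3\rho$ with probability at most $e^{\gamma}e^{-E}\le\beta$. Finally,
\[
3\rho=O\big(\epsilon^{-1}kh(\sqrt{sE}+E\log E)\big)=O\big(\epsilon^{-1}k(\sqrt{hmE}+hE\log E)\big).
\]

{\bf Time.}
The exponent has Euclidean Lipschitz constant $\Lambda\le\sqrt d\,\eta/\rho$. So $\Lambda R=O(\sqrt d\,(\epsilon n+\eta))$, and the sampler runs in expected polynomial time.
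\end{proof}

\section{Lower Bounds}\label{sec:lower}

\thmLower*

\begin{proof}
We use the four letters $\mathtt0,\mathtt1,\langle,\rangle$, and encode the letter with two-bit index $a_1a_2$ by the binary word $110a_10a_20$. In a concatenation of codewords, $11$ occurs only at the beginning of a codeword. So the encoding preserves occurrence counts, and it multiplies lengths by $7$. Put
\[
m=\big\lfloor\min\{\tfrac18\log(\epsilon n),\,\ell/100\}\big\rfloor,\qquad B=\lfloor\ell/(49m)\rfloor.
\]
For large $\ell$ we have $m\ge32$, $\lceil\log\ell\rceil\le4m+4$ and $B\ge\ell/(98m)$.

{\bf Documents.}
For $x,y\in\{-1,1\}^m$, a \emph{block} with identifier $b$ is the string
\[
x_m\cdots x_1\,\langle\,\mathrm{bin}(b)\,\rangle\,y_1\cdots y_m.
\]
Here the signs are written with $\mathtt0$ and $\mathtt1$, and $\mathrm{bin}(b)$ has $\lceil\log\ell\rceil$ bits. A block has at most $7m$ letters, so $B$ encoded blocks fit in a document.

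Let $(a,\rho)=(B,1)$ in case (i), and $(a,\rho)=(1,B)$ in case (ii). A \emph{random document} consists of $a$ blocks with identifiers $0,\dots,a-1$, each repeated $\rho$ times. Block $b$ carries independent uniform vectors $x_b,y_b$. Let $N=am$ be the total number of bits in the vectors $x_b$.

{\bf The database.}
Put $g=\lfloor N/(16\epsilon)\rfloor\ge N/(32\epsilon)$ and $t=\lfloor n/g\rfloor$. Since $N\le\ell/49$ and $\epsilon n\ge\ell^2$, we have $t\ge\epsilon n/\ell\ge\sqrt{\epsilon n}$. Draw independent random documents $X^1,\dots,X^t$. The database $\D$ contains $g$ copies of each, and is filled up with one-letter dummy documents.

Call $\D$ \emph{balanced} if, for every $b$, each value of $(x_b,y_b)$ appears in at most $2t4^{-m}$ of the documents $X^r$. We have $t4^{-m}\ge(\epsilon n)^{1/4}$ and $a4^m\le\epsilon n$. By a Chernoff bound and a union bound, $\D$ is unbalanced with probability at most $\epsilon n\exp(-(\epsilon n)^{1/4}/3)\le1/12$.

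{\bf Queries.}
For $u\in\{-1,1\}^{i-1}$ and $v\in\{-1,1\}^{j-1}$, with $1\le i,j\le m$, define
\[
H_{b,u,v}(X)=\begin{cases}x_{b,i}\,y_{b,j}&\text{if $u$ is a prefix of $x_b$ and $v$ is a prefix of $y_b$,}\\0&\text{otherwise.}\end{cases}
\]
For signs $s,s'$, let $P_{s,s'}$ be the pattern $s\,u_{i-1}\cdots u_1\langle\,\mathrm{bin}(b)\,\rangle v_1\cdots v_{j-1}\,s'$. It occurs $\rho$ times in a random document if $us$ and $vs'$ are prefixes of $x_b$ and $y_b$, and otherwise it does not occur. Since $\rho\le\Delta$,
\[
\frac1{\rho g}\sum_{s,s'}ss'\,\cnt_\Delta(P_{s,s'},\D)=\sum_{r=1}^tH_{b,u,v}(X^r).
\]
Let $\hat H_{b,u,v}$ be the left-hand side computed from the answers of the data structure, and let $z_{b,u,v}$ be its error. If the data structure has additive error $\alpha$, then all these errors have absolute value at most $\theta=4\alpha/(\rho g)$. Suppose for a contradiction that $\theta^2\le m/200$.

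{\bf Guessing bits.}
Fix $r$ and $b$, and let $x,y$ be the vectors of block $b$ in $X^r$. We guess $x_i$ to be the sign of
\begin{equation}\label{eq:guess}
\sum_{j=1}^my_j\Big(\hat H_{b,x_{<i},y_{<j}}-\sum_{r'\ne r}H_{b,x_{<i},y_{<j}}(X^{r'})\Big),
\end{equation}
with ties broken towards $+1$. The guess uses only the output, the other documents, $y$ and $x_{<i}$. When the input is $\D$, expression~\eqref{eq:guess} equals
\[
mx_i+Y_{b,i}(x,y),\qquad\text{where}\quad Y_{b,i}(x,y)=\sum_{j=1}^my_j\,z_{b,x_{<i},y_{<j}}.
\]
So the guess is wrong only if $|Y_{b,i}(x,y)|\ge m$.

{\bf Accuracy.}
With probability at least $7/12$, the database is balanced and the data structure has additive error $\alpha$. Fix such an outcome, and with it all the numbers $z_{b,u,v}$. As functions of a uniform pair $(x,y)$, the $m$ terms of $Y_{b,i}$ are orthogonal, because the coefficient of $y_j$ depends only on $x$ and $y_{<j}$. So the mean of $Y_{b,i}^2$ over all pairs is at most $m\theta^2$. By balance, its mean over the documents $X^r$ is at most $2m\theta^2$.

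Hence, for each $(b,i)$, the guess is wrong for at most a fraction $2\theta^2/m\le1/100$ of the indices $r$. It follows that at most a fraction $1/25$ of the indices have more than $N/4$ wrong guesses. Let $\mathcal E_r$ be the event that at most $N/4$ of the $N$ guesses for $X^r$ are wrong. Averaging over $r$, there is a fixed $r$ with
\[
\Pr[\mathcal E_r]\ge\frac7{12}\cdot\frac{24}{25}>\frac12.
\]

{\bf Privacy.}
Replace the $g$ copies of $X^r$ by dummy documents, run the algorithm on this database, and make the guesses by the same rule~\eqref{eq:guess}. The output is now independent of $X^r$. Reveal the output, the other documents and all vectors $y_b$ of $X^r$. Then reveal the bits $x_{b,i}$ in order. Each is uniform given everything on which its guess depends. So the number of wrong guesses is binomial with parameters $N$ and $1/2$. By Hoeffding's inequality, $\mathcal E_r$ now has probability at most $e^{-N/8}$.

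Apply~\eqref{eq:group} for each fixed value of $X^1,\dots,X^t$, and average. Since $g\epsilon\le N/16$, we obtain
\[
\frac12<e^{-N/16}+e^{N/16}g\delta.
\]
The first term is at most $e^{-2}$. The second is zero in case (i). In case (ii) we have $N=m$ and $g\delta\le m/(16\epsilon n)\le m2^{-8m}$, so the second term is below $1/4$. Both cases give a contradiction.

Therefore $\theta^2>m/200$. Since $\rho N=Bm\ge\ell/98$, we conclude that
\[
\alpha=\frac{\rho g\theta}4=\Omega\big(\epsilon^{-1}\ell\sqrt m\big)=\Omega\Big(\epsilon^{-1}\ell\sqrt{\min\{\ell,\log(\epsilon n)\}}\Big).\qedhere
\]
\end{proof}

\end{document}
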